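\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }%
{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }%
{\end{trivlist}}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\H{\mathrm{H}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\m{\mathfrak{m}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}

\begin{document}

\title{Hyperplanes as leaves: a short proof of Sawon's theorem on
  fibrations by Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y\rightarrow\P^n$ be a family of integral curves of genus $n$
whose compactified relative Jacobian is a holomorphic symplectic
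manifold. We give a short proof that the curves form a complete linear
system on a K3 surface. Sawon obtained this conclusion under
hypotheses on the singularities of the curves and on the degree of the
discriminant; our argument needs neither.
\end{abstract}

\section{Introduction}

In this note we simplify the proof of Sawon's classification of
holomorphic symplectic manifolds fibred by Jacobians
(\cite[Theorem~15]{sawon09}, proved in detail in~\cite{sawonI}). The
theorem concerns a family $\pi:Y\rightarrow\P^n$ of genus $n$ curves
whose compactified relative Jacobian $X$ is holomorphic symplectic. It
says that the curves form a complete linear system on a K3 surface,
provided that they have mild singularities and that the discriminant
$\Delta\subset\P^n$ has degree greater than $4n+20$.

Our argument runs as follows. The symplectic form identifies
$R^1\pi_*\O_Y$ with $\Omega^1_{\P^n}$. Hence $Y$ has a holomorphic
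two-form but no non-zero four-form, and the kernel of the two-form is
a foliation of codimension two. Its leaves are immersed by $\pi$ as
hypersurfaces in $\P^n$. The main point is that the second fundamental
forms of these hypersurfaces fit together into a section of a vector
bundle on $Y$, and that this bundle has no non-zero sections. So the
leaves are hyperplanes, and the K3 surface is the space which
parametrizes them.

The case $n=2$ is due to Markushevich~\cite{markushevich96}, who found
the K3 surface by mapping $Y$ to the dual plane. Sawon~\cite{sawonII}
used the same map for $n=3$, $4$, and $5$, and it will reappear here
as the Gauss map of the leaves. The idea of recovering the surface as
a space of leaves comes from the local theory of
Hurtubise~\cite{hurtubise96}, and was made global
in~\cite{sawon09,sawonI}. There $R^1\pi_*\O_Y$ is computed from
Matsushita's theorem on direct images~\cite{matsushita05} and Hwang
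and Oguiso's classification of singular fibres~\cite{ho09}. The bound
on $\deg\Delta$ and the classification of surfaces then produce
$(-1)$-curves over generic lines in $\P^n$, and the rank and the
leaves of the foliation are determined by restricting to these curves.
We keep the foliation but omit all of these steps. Since $\Delta$
plays no role, we also obtain Conjecture~1 of~\cite{sawonI}, which is
the statement, for integral Gorenstein curves, without the bound.

Section~2 contains the statement and the computation of
$R^1\pi_*\O_Y$. Section~3 proves the theorem when $Y$ is smooth, which
is the setting of~\cite{sawon09}. Section~4 is a supplement, showing
that $Y$ is smooth automatically.

Surfaces in the dual projective space also occur in recent work on
general Lagrangian fibrations. Fu, Wang, and Zheng~\cite{fwz26} use
them, together with monodromy and Hodge modules, to treat irreducible
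holomorphic symplectic manifolds with $n\geq 10$ and $b_2\geq 23$.
Engel and Marquand~\cite{em26} sketch an approach to the case
$b_2\geq 5$ by the Radon transform. We do not use these results.

\section{Fibrations by Jacobians}

\subsection{The statement}

We work over $\C$, and write $B=\P^n$ with $n\geq 2$. A holomorphic
symplectic manifold is a compact K{\"a}hler manifold with a
non-degenerate holomorphic two-form $\sigma$; we do not require it to
be irreducible.

\begin{dfn}
A family of integral curves of genus $n$ is a flat projective morphism
$\pi:Y\rightarrow B$ whose fibres $Y_t$ are reduced and irreducible
curves of arithmetic genus $n$. Its compactified relative Jacobian
$$f:X=\overline{\mathrm{Pic}}^d(Y/B)\rightarrow B$$
is the moduli space of torsion-free sheaves of rank one and degree $d$
on the fibres. We call $X$ a Beauville-Mukai
system~\cite{beauville99,mukai84} if $Y\rightarrow B$ is the universal
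curve of a complete linear system on a K3 surface.
\end{dfn}

The morphism $f$ is proper with connected fibres (see Altman and
Kleiman~\cite{ak80}). The group scheme $\mathrm{Pic}^0(Y/B)$, whose
Lie algebra is the vector bundle $R^1\pi_*\O_Y$, acts on $X$ by tensor
product. The open subset $X^{\circ}\subset X$ of line bundles is a
torsor under this action. In particular, $X^{\circ}\rightarrow B$ is a
surjective submersion with connected fibres of dimension $n$.

\begin{thm}
\label{main}
Let $Y\rightarrow\P^n$ be a family of integral curves of genus $n$,
and suppose that $X=\overline{\mathrm{Pic}}^d(Y/\P^n)$ is a
holomorphic symplectic manifold for some $d$. Then $X$ is the
Beauville-Mukai system of a complete linear system on a K3 surface
$S$. Consequently $X$ is deformation equivalent to $\mathrm{Hilb}^nS$.
\end{thm}

\begin{rmk}
In~\cite{sawon09} it is assumed further that $d=1$, that
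$\deg\Delta>4n+20$, and that the family has mild singularities, a
versality condition whose purpose is to make $Y$ smooth. For $n=d=1$
there would be nothing to prove, as $Y\cong X$ is then itself an
elliptic K3 surface.
\end{rmk}

\subsection{The first direct image}

The following lemma is our only use of $\sigma$. For irreducible $X$
the isomorphism appears in~\cite{sawonI}. We deduce it from the usual
identification, in an integrable system, of vertical vector fields
with one-forms on the base.

\begin{lem}
\label{direct}
Under the hypotheses of Theorem~\ref{main},
$R^1\pi_*\O_Y\cong\Omega^1_B$. Moreover, the infinitesimal action
$a:f^*R^1\pi_*\O_Y\rightarrow TX$ has the same rank as $df$ at every
point of $X$.
\end{lem}

\begin{prf}
We first check that the fibres are Lagrangian, by a variant of
Matsushita's argument~\cite{matsushita01}. Since $f_*\O_X=\O_B$, there
is an $\O_B$-linear map $P:\Omega^2_B\rightarrow\O_B$ with
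$f^*\beta\wedge\sigma^{n-1}=f^*(P\beta)\,\sigma^n$. Applying $P$ to
the square of a K{\"a}hler form $\eta$ on $B$ gives a
$\bar{\partial}$-closed $(0,2)$-form $\gamma$, which is
$\bar{\partial}$-exact because $\H^2(B,\O_B)=0$. By Stokes' Theorem
$$\int_Xf^*\eta^2\wedge\sigma^{n-1}\wedge\bar{\sigma}^{n-1}
=\int_Xf^*\gamma\wedge\sigma^n\wedge\bar{\sigma}^{n-1}=0.$$
In a unitary coframe $\theta_i$ on $B$, the first integrand is a
non-zero constant times
$\sum_{i<j}|P(\theta_i\wedge\theta_j)|^2\,\sigma^n\wedge\bar{\sigma}^n$.
So $P=0$. This says that functions pulled back from $B$ Poisson
commute, so the fibres are Lagrangian wherever $f$ is a submersion.

On that locus $\sigma$ therefore identifies the vertical tangent
bundle with $f^*\Omega^1_B$. Composing with $a$ gives a map
$f^*R^1\pi_*\O_Y\rightarrow f^*\Omega^1_B$, which is an isomorphism on
$X^{\circ}$. In frames pulled back from $B$, its matrix is constant on
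a generic fibre of $f$, as that fibre is smooth, compact, and
connected. By continuity the vertical derivatives of the matrix vanish
on all of $X^{\circ}$, so it descends to an isomorphism
$R^1\pi_*\O_Y\cong\Omega^1_B$. This isomorphism and $\sigma$ identify
$a$ with the transpose of $df$ on the dense subset $X^{\circ}$, and
hence everywhere.
\end{prf}

\section{The characteristic foliation and its leaves}

In this section $\pi:Y\rightarrow B$ is any family of integral curves
of genus $n$ such that $Y$ is smooth and
$R^1\pi_*\O_Y\cong\Omega^1_B$. Put $\omega=K_Y\otimes\pi^*K_B^{-1}$.
Relative duality gives $\pi_*\omega\cong TB$. The restriction of
$\omega$ to a fibre is the dualizing sheaf of an integral Gorenstein
curve of genus at least two, so it is ample and globally generated
(see~\cite{hartshorne86}). As $h^0(\omega|_{Y_t})=n$ for all $t$, the
evaluation map $\pi^*\pi_*\omega\rightarrow\omega$ is surjective.

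We will use the fact that every endomorphism of $TB$ is a scalar, and
that
\begin{equation}
\label{vanish}
\H^0(B,\Omega^1_B\otimes\Omega^1_B)=0,\qquad
\H^0(B,\Sym^2\Omega^1_B\otimes TB)=0.
\end{equation}
To see~(\ref{vanish}), note that the Euler sequence embeds
$\Omega^1_B$ in $\O(-1)^{\oplus(n+1)}$, and that neither $\O(-2)$ nor
$TB(-2)$ has a non-zero section when $n\geq 2$.

\subsection{A two-form of rank two}

\begin{lem}
\label{foliation}
There is a closed holomorphic two-form $\tau$ on $Y$ which has rank
two at every point. Its kernel $F\subset TY$ is a regular foliation of
rank $n-1$, and there is an exact sequence
\begin{equation}
\label{normal}
0\longrightarrow F\stackrel{d\pi}{\longrightarrow}\pi^*TB
\stackrel{\phi}{\longrightarrow}\omega\longrightarrow 0
\end{equation}
in which $\phi$ induces an isomorphism $TB\cong\pi_*\omega$.
\end{lem}

\begin{prf}
For $k>0$ the Leray spectral sequence gives
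\begin{equation}
\label{hodge}
\H^k(Y,\O_Y)\cong\H^{k-1}(B,\Omega^1_B)\cong
\begin{cases}\C & \mbox{if }k=2,\\ 0 & \mbox{otherwise.}\end{cases}
\end{equation}
By Hodge theory $Y$ has a closed holomorphic two-form $\tau\neq 0$,
and the four-form $\tau\wedge\tau$ vanishes. So $\tau$ has rank at
most two everywhere. Define $\phi$ by
$$\phi(v)=\big(\tau\wedge\pi^*(i(v)\mu)\big)\otimes\mu^{-1},$$
where $\mu$ is any local generator of $K_B$ and $i(v)$ denotes
contraction.

Suppose that $\phi=0$. Then away from the critical locus of $\pi$, the
form $\tau$ kills vertical vectors, so it is a section of
$\pi^*\Omega^2_B$. The critical locus has codimension at least two,
because every fibre is reduced and the generic fibre is smooth. The
section therefore extends over $Y$, contradicting
$\H^0(B,\Omega^2_B)=0$.

Thus $\phi$ induces a non-zero map $TB\rightarrow\pi_*\omega\cong TB$,
which must be an isomorphism. This identifies $\phi$ with the
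evaluation map, so $\phi$ is surjective. In particular $\tau$ vanishes
nowhere, and its kernel $F$ is a subbundle of rank $n-1$, integrable
since $d\tau=0$.

At a point $y$, the form $\tau$ is the product of two covectors which
cut out $F_y$. Hence $\phi(v)\neq 0$ if and only if $\pi^*(i(v)\mu)$
is non-zero on $F_y$, that is, if and only if $v$ and $d\pi(F_y)$ span
$T_{\pi(y)}B$. Since such a $v$ exists, $d\pi$ maps $F_y$
isomorphically onto the kernel of $\phi$.
\end{prf}

\subsection{The second fundamental form}

By~(\ref{normal}), $\pi$ immerses each leaf as a hypersurface in $B$,
with normal bundle the restriction of $\omega$.

\begin{dfn}
The Gauss map $g:Y\rightarrow B^{\vee}$, with values in the dual
projective space, sends $y$ to the hyperplane through $\pi(y)$ with
tangent space $d\pi(F_y)$.
\end{dfn}

\begin{lem}
\label{flat}
The Gauss map is constant on every leaf of $F$.
\end{lem}

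\begin{prf}
Over an affine chart of $B$, let $\nabla$ be the pull-back to
$\pi^*TB$ of the standard flat connection. The second fundamental form
of the leaves is
$$\mathrm{II}(u,w)=\phi\big(\nabla_u\,d\pi(w)\big),$$
for local sections $u$ and $w$ of $F$. It is $\O_Y$-bilinear
by~(\ref{normal}), and symmetric because $F$ is integrable. The
connections of two affine charts of $\P^n$ differ by a tensor of the
form
$$j(\alpha):(u,w)\mapsto\alpha(u)w+\alpha(w)u,$$
where $\alpha$ is a one-form, and such a term is killed by $\phi$ when
$u$ and $w$ lie in $d\pi(F)$. So $\mathrm{II}$ is a global section of
$\Sym^2F^{\vee}\otimes\omega$. We show that this bundle has no
non-zero sections.

A quadratic form vanishes on the kernel of $\phi$ exactly when it is
divisible by $\phi$. Thus~(\ref{normal}) yields
$$0\rightarrow\pi^*\Omega^1_B\rightarrow
\pi^*\Sym^2\Omega^1_B\otimes\omega\rightarrow
\Sym^2F^{\vee}\otimes\omega\rightarrow 0.$$
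Pushing forward, and using $\pi_*\omega\cong TB$ and
$R^1\pi_*\O_Y\cong\Omega^1_B$, we obtain
$$0\rightarrow\Omega^1_B\stackrel{j}{\longrightarrow}
\Sym^2\Omega^1_B\otimes TB\rightarrow
\pi_*(\Sym^2F^{\vee}\otimes\omega)\rightarrow
\Omega^1_B\otimes\Omega^1_B.$$
The trace of $j(\alpha)$ is $(n+1)\alpha$, so $j$ splits and its
cokernel is a direct summand of $\Sym^2\Omega^1_B\otimes TB$.
By~(\ref{vanish}), neither this cokernel nor
$\Omega^1_B\otimes\Omega^1_B$ has a non-zero section. Hence
$\H^0(Y,\Sym^2F^{\vee}\otimes\omega)=0$.

So $\mathrm{II}=0$, which means that $d\pi(F)$ is parallel along each
leaf. A leaf therefore maps locally onto an open subset of a
hyperplane, and $g$ is constant on it.
\end{prf}

\begin{rmk}
The difference of two projective connections on $B$ is a section of
the cokernel of $j$. The link between such connections and the loci of
curves through a fixed point is familiar in twistor theory; see
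Merkulov and Pedersen~\cite{mp97}. There one starts with the ambient
manifold and constructs a projective connection on the parameter
space. Here the connection is given and we construct the surface.
\end{rmk}

\subsection{The space of leaves}

\begin{prp}
\label{k3}
The space of leaves of $F$ is a K3 surface $S$, and $Y\rightarrow B$
is the universal curve of an ample complete linear system on $S$.
\end{prp}

\begin{prf}
Since $\phi$ is the evaluation map, $g$ restricts on each curve $Y_t$
to its canonical map, which is finite. So for $h\in B^{\vee}$ the
fibre $g^{-1}(h)$ is finite over the hyperplane $h\subset B$, and has
dimension at most $n-1$. By Lemma~\ref{flat} it is a union of leaves,
each of dimension $n-1$, so it meets any local transversal to $F$ in a
discrete set. Its connected components are therefore compact leaves.
Each of them is an unramified cover of $h\cong\P^{n-1}$, and so maps
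isomorphically onto $h$.

Let $Y\stackrel{q}{\longrightarrow}S\stackrel{\psi}{\longrightarrow}B^{\vee}$
be the Stein factorization of $g$. Then $S$ is a normal projective
surface, the fibres of $q$ are the leaves, and we have just shown that
$$(q,\pi):Y\longrightarrow\{(s,t)\in S\times B\mid t\in\psi(s)\}$$
is bijective. The target is a $\P^{n-1}$-bundle over $S$, hence
normal, so this map is an isomorphism by Zariski's Main Theorem. As
$Y$ is smooth, so is $S$. The form $\tau$ trivializes
$\bigwedge^2(TY/F)^{\vee}=q^*K_S$, so $K_S$ is trivial, and
$\H^1(S,\O_S)=\H^1(Y,\O_Y)=0$ by~(\ref{hodge}). Thus $S$ is a K3
surface.

The same isomorphism identifies the curves $Y_t$ with the pull-backs
of the hyperplanes of $B^{\vee}$ under the finite map $\psi$. They
therefore form an ample linear system of dimension $n$. It is
complete, because an integral curve $C$ of genus $n$ on a K3 surface
has $\dim|C|=h^0(C,\omega_C)=n$.
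\end{prf}

When $Y$ is smooth, Lemma~\ref{direct} and Proposition~\ref{k3} show
that $X$ is a Beauville-Mukai system. The last assertion of
Theorem~\ref{main} is then a standard property of these systems.
Indeed, as all members of $|C|$ are integral, the ample class $[C]$ is
primitive, and $X$ is the moduli space of stable sheaves on $S$ with
Mukai vector $v=(0,[C],d+1-n)$ for every polarization. For a primitive
vector of this form and a generic polarization, the moduli space is
deformation equivalent to the Hilbert scheme of
$\frac{1}{2}\langle v,v\rangle+1=n$ points (see
Yoshioka~\cite[Section~8]{yoshioka01}).

\section{Smoothness of the total space}

It remains to remove the assumption that $Y$ is smooth. For Gorenstein
curves this was done by Sawon~\cite{sawonI}, who expected the
Gorenstein condition to be automatic. The next lemma confirms this,
and completes the proof of Theorem~\ref{main} as stated.

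\begin{lem}
Under the hypotheses of Theorem~\ref{main}, the curves have planar
singularities and $Y$ is smooth.
\end{lem}

\begin{prf}
Let $\I$ be a torsion-free sheaf of rank one on a fibre $C$, and let
$s$ be the length of $\mathcal{E}nd(\I)/\O_C$. After a twist by a line
bundle, $\I$ is a point of $X$. At this point the kernel of $df$ is
$\Ext^1_C(\I,\I)$, and the image of $a$ is the subspace
$\H^1(C,\mathcal{E}nd(\I))$, of dimension $n-s$. By
Lemma~\ref{direct}, $df$ has rank $n-s$, so its kernel has dimension
$n+s$. With the local-to-global sequence for $\Ext$, we get
\begin{equation}
\label{count}
\mathrm{rank}\,df=n-s,\qquad
\mathrm{length}\,\mathcal{E}xt^1_C(\I,\I)=2s.
\end{equation}

Let $p$ be a singular point of $C$, with local ring $(R,\m)$, and let
$W$ be the stalk of the dualizing sheaf $\omega_C$ at $p$. Recall that
$\End(W)=R$, that $\Ext^1_R(\C,W)\cong\C$, and that $\Ext^1_R(N,W)=0$
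for finitely generated torsion-free $N$
(see~\cite[Section~3.3]{bh93}). Put $M=\m W$, so that for some
$r\geq 1$ we have
$$0\rightarrow M\rightarrow W\rightarrow\C^r\rightarrow 0.$$
Applying $\Hom(-,W)$ shows that $\Hom(M,W)/R$ has dimension $r$. An
element of $\Hom(M,W)$ is a rational function $z$ with $z\m\subset R$.
Since $\m$ is not principal we have $z\m\subset\m$, and thus
$\Hom(M,W)=\End(M)$. Applying $\Hom(M,-)$ now gives
$\Ext^1_R(M,M)\cong\Hom(M,\C^r)$. For the sheaf $\I=\m\,\omega_C$,
which agrees with $\omega_C$ away from $p$, we therefore have $s=r$,
and~(\ref{count}) says that $\dim M/\m M=2$.

Consider the multiplication
$$\m/\m^2\times W/\m W\rightarrow M/\m M\cong\C^2,$$
whose image spans the target. If it had rank at most one whenever
either variable was fixed, then all non-zero products would be
proportional, which is impossible. By Nakayama's Lemma, either $M=xW$
for some $x\in\m$, or $M=\m w$ for some $w\in W$. The first case is
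excluded because $\End(M)\neq R$. So $\m\cong M$ has two generators,
and the singularity is planar.

Finally, the ideal sheaves of points, twisted locally over $B$ by a
line bundle of the appropriate degree, define a map over $B$ from a
neighbourhood of $p$ in $Y$ to $X$. At the image of $p$ we have
$s\geq 1$, since $\End(\m)\neq R$. By~(\ref{count}), $d\pi$ has rank
at most $n-1$ on the Zariski tangent space $T_pY$. Its kernel is
$T_pC\cong\C^2$, so $\dim T_pY\leq n+1$ and $Y$ is smooth at $p$. At
smooth points of the fibres, $Y$ is smooth by flatness.
\end{prf}

\end{document}
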